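\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{enumerate}

\newcommand{\R}{{\mathbb R}}
\newcommand{\one}{{\bf 1}}
\newcommand{\BHV}{{\rm BHV}_n}
\newcommand{\CSN}{{\rm CSN}_n}
\newcommand{\SN}{{\rm SN}_n}
\newcommand{\Or}{{\mathcal O}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cN}{{\mathcal N}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{exmp}{Example}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Nonpositive curvature for phylogenetic networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

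\begin{abstract}
Phylogenetic trees can be compared and averaged because the tree space of Billera, Holmes, and Vogtmann is CAT(0). Its extension to circular split networks, due to Devadoss and Petti, is not, and we show that its distances are NP-hard to approximate. We then construct a CAT(0) metric on the same space. Tree space sits inside it convexly with its usual metric, and geodesics are computable in polynomial time. The construction extends to all split networks. On $n$ species it distorts the original metric by a factor of order $n^2$, which we prove optimal among CAT(0) metrics whose geodesics never increase the level of a network.
\end{abstract}

\subjclass[2020]{92B10, 53C23, 05E45, 68Q17}
\keywords{phylogenetics, split networks, CAT(0) space, graph associahedron}

\maketitle

\baselineskip=17pt

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
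\label{s:intro}

Different genes, and different samples of the same gene, suggest different histories for a set of $n$ species. To summarize such data, one needs to measure how far apart two histories are and to average many of them. For trees, the space $\BHV$ of Billera, Holmes, and Vogtmann \cite{bhv} does both. It is CAT(0), so geodesics and means are unique and stable under perturbation \cite{stu}, and its geodesics can be found in polynomial time \cite{op}.

Conflicting signals in the data do not fit on a tree, and are commonly recorded in a \emph{circular split network}, the output of the neighbor-net algorithm \cite{bm}. Devadoss and Petti \cite{dp} assembled these networks into a space $\CSN$ of Euclidean orthants containing $\BHV$, and found that it is not CAT(0). The property on which the statistics of trees rests was thus lost. Since then, CAT(0) spaces have been built for equidistant cactuses by Huber, Moulton, Owen, Spillner, and St.~John \cite{hmoss}, and for equidistant tree-child networks by Moulton and Spillner \cite{ms}. Both concern rooted networks with a molecular clock, and extend the space of ultrametric trees \cite{gd} rather than $\BHV$.

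We first show that the difficulty with the Euclidean path metric $d_E$ of \cite{dp} is a serious one: even between two trees, it is NP-hard to approximate within some constant factor (Corollary~\ref{c:hard}). Our main result, Theorem~\ref{t:main}, is that the difficulty disappears with a change of metric. We construct an explicit CAT(0) metric $d$ on the space $\SN$ of all split networks, invariant under relabeling of the species, for which
$$\BHV \ \hookrightarrow \ \CSN \ \hookrightarrow \ \SN$$
are inclusions of convex subspaces. It restricts to the usual metric on $\BHV$, and its geodesics can be computed in polynomial time. As a result, every sample of circular networks has a unique mean, which is again circular, and every network has a unique nearest tree.

We also determine the cost of this change. Call the size of the largest connected set of crossing splits the \emph{level} of a network, so that trees have level at most one. The networks of level at most $k$ are convex for $d$, so averaging never raises the level. The distortion between $d$ and $d_E$ on $\CSN$ is less than $3n^2/2$. Conversely, \emph{every} CAT(0) metric on $\CSN$ with these convex subspaces, polyhedral or not, has distortion at least $(1-o(1))\,n^2/(2e)$ (Corollary~\ref{c:optimal}). With no convexity hypothesis, we prove a lower bound of order $\sqrt n$.

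The idea of gaining nonpositive curvature by subdivision goes back to Berestovskii \cite{ber}. Barycentric subdivision makes any polyhedral cone CAT(0), but here it would alter the geometry of tree space. We subdivide only along connected sets of crossing splits. These are the \emph{tubes} of Carr and Devadoss \cite{cd}, which are closely tied to the blowups of Davis, Januszkiewicz, and Scott \cite{djs}. That tubes are enough comes from a theorem of Fulkerson and Gross \cite{fg} on matrices with consecutive ones.

Section~\ref{s:defns} collects background on splits and orthant spaces, and Section~\ref{s:hard} treats the Euclidean metric. The new metric is built in Section~\ref{s:tubes}. The two are compared in Section~\ref{s:distortion}, with the proof of optimality given in Section~\ref{s:proof}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Splits, Orthants, and Blobs}
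\label{s:defns}
\subsection{}

Our references are \cite{hrs} for networks and \cite{bh} for CAT(0) spaces. Let $X=\{1,\dots,n\}$ be the set of species, with $n\ge4$. As in \cite{bhv,dp}, pendant edges are ignored.

\begin{defn}
A \emph{split} is a partition of $X$ into two sides, each with at least two elements. Let $\Sigma$ be the set of splits; its subsets are \emph{split systems}. Two splits \emph{cross} if each side of one meets each side of the other. A system is \emph{compatible} if no two of its splits cross, and \emph{circular} if some cyclic ordering of $X$ makes the sides of all its splits into arcs.
\end{defn}

A \emph{split network} is a vector of weights $w\in\SN:=[0,\infty)^\Sigma$. We write $\supp w$ for the set of splits of positive weight, $\one_S$ for the indicator vector of a system $S$, and $\|\cdot\|$ for the Euclidean norm. The networks with compatible support form $\BHV$, and those with circular support form $\CSN$. A cyclic ordering accommodates exactly
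$$D \ := \ n(n-3)/2$$
splits, one for each diagonal of an $n$-gon, and these span a \emph{chamber} of $\CSN$.

\subsection{}

For a simplicial complex $K$ on a finite set $V$, the \emph{orthant space} $\Or(K)$ is the set of vectors in $[0,\infty)^V$ whose support lies in $K$. Its path metric is the infimum of the Euclidean lengths of paths in $\Or(K)$. Both $\BHV$ and $\CSN$ are orthant spaces, and we write $d_E$ for the path metric of $\CSN$. Two networks $w,w'$ are joined by a path of two orthogonal segments through their coordinatewise minimum $w\wedge w'$, so
\begin{equation}
\label{e:sqrt2}
\|w-w'\| \ \le \ d_E(w,w') \ \le \ \sqrt2\,\|w-w'\|.
\end{equation}
Recall that $K$ is \emph{flag} if every set of pairwise adjacent vertices is a face, and that a subset of a geodesic space is \emph{convex} if it contains every geodesic between two of its points.

\begin{thm}
\label{t:flag}
Let $K$ be a flag complex on $V$.
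\begin{enumerate}[\upshape(a)]
\item \textup{\cite{gro}} The space $\Or(K)$ is a complete \textup{CAT(0)} space.
\item \textup{\cite{op}, \cite[Section 6]{mop}} Given the $1$-skeleton of $K$, the geodesic between two points of $\Or(K)$ can be computed in time polynomial in $|V|$.
\end{enumerate}
\end{thm}

\subsection{}

The \emph{crossing graph} has vertex set $\Sigma$ and an edge for each crossing pair. The \emph{blobs} of a system $S$ are the connected components of the subgraph induced on $S$. In a drawing of the network, a blob with one split is a cut edge, and a larger blob is a netted region \cite{hrs}.

\begin{defn}
The \emph{level} of a system is the largest number of splits in one of its blobs,\footnote{For explicit networks, the level counts reticulations in a blob. Here it counts splits.} and the level of a network is that of its support. Let $\CSN^k$ be the set of circular networks of level at most $k$, so that
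$$\BHV \ = \ \CSN^1 \ \subset \ \CSN^2 \ \subset \ \cdots \ \subset \ \CSN^D \ = \ \CSN .$$
A \emph{class} is a nonempty family $K$ of split systems that is closed under taking subsets. It is \emph{local} if a system lies in $K$ whenever all of its blobs do.
\end{defn}

\begin{exmp}
The systems of level at most $k$ form a local class, as do the subsets of a fixed system. The \emph{weakly compatible} systems \cite{bd} and the \emph{$k$-compatible} systems are defined by forbidding certain sets of pairwise crossing splits, so these classes are local too. An intersection of local classes is local.
\end{exmp}

The following is the theorem of Fulkerson and Gross in the language of splits. We include a proof, since our construction depends on it.

\begin{prop} \cite{fg}
\label{p:fg}
The class of circular systems is local.
\end{prop}

\begin{proof}
Represent each split by its side not containing $n$. Two splits cross exactly when these sets \emph{overlap}, meaning that they meet and neither contains the other. A system is circular exactly when some linear ordering of $X\setminus\{n\}$ makes its sets into intervals. We show that a finite family of nonempty sets has such an ordering if each component of its overlap graph does, by induction on the number of components.

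Suppose a set $A$ of the family, not in the component $C$, contains some $B\in C$. Any $B'\in C$ overlapping $B$ meets $A$, and neither contains nor overlaps $A$, so $B'\subseteq A$. By connectivity, $A$ contains all of $\bigcup C$.

Choose $C$ so that $U=\bigcup C$ is as small as possible, and subject to this, so that $C$ has as many members as possible. Suppose a set $A$ of another component $C'$ meets $U$ without containing it. Then $A$ meets some $B\in C$ and cannot contain it, so $A\subsetneq B$. The previous paragraph gives $\bigcup C'\subseteq B\subseteq U$, and by minimality these three sets are equal. But then $B$ overlaps no member of $C$, so $C=\{B\}$, while $A\ne\bigcup C'$ forces $|C'|\ge2$. This contradicts the choice of $C$.

Thus every set outside $C$ contains $U$ or avoids it. Delete all but one element of $U$, order the remaining components by induction, and replace the surviving element with an ordering of $U$ suited to $C$.
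\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Euclidean Geodesics}
\label{s:hard}
\subsection{}

Let $H$ be a simple cubic graph with $N$ vertices, and take its $n=3N$ half-edges as the species. An edge $e$ gives a split $a_e$ that separates its two halves from the rest. A vertex $v$ gives a split $b_v$ that separates the triple of half-edges at $v$ from the rest. Let $x_H$ be the tree with weight one on every $a_e$, and $y_H$ the tree with weight one on every $b_v$.

\begin{lem}
\label{l:cubic}
\leavevmode
\begin{enumerate}[\upshape(a)]
\item No circular system contains $b_v$ along with $a_e$ for all three edges $e$ at $v$.
\item If a circular system contains the splits of all vertices and edges of a cycle of $H$, then the cycle is Hamiltonian.
\item If $Z$ is the edge set of a Hamiltonian cycle, or of a union of vertex-disjoint paths, then the splits $a_e$ for $e\in Z$ and all the splits $b_v$ form a circular system.
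\end{enumerate}
\end{lem}

\begin{proof}
If the triple at $v$ is an arc, its middle element is not adjacent to the other half of its edge, which gives (a). In (b), the two half-edges of the cycle at each of its vertices must therefore be the ends of the triple. The union of these triples then contains both neighbors of each of its elements, so it is all of $X$. For (c), list the triples in order along the cycle, or along the paths one after another.
\end{proof}

\subsection{}

Let $p(H)$ be the least number of vertex-disjoint paths covering the vertices of $H$, and let $\alpha=5/2+\sqrt2$.

\begin{thm}
\label{t:hard}
If $H$ is Hamiltonian, then $d_E(x_H,y_H)^2=\alpha N$, and the geodesics from $x_H$ to $y_H$ are in bijection with the Hamiltonian cycles of $H$. Otherwise,
$$\alpha N+p(H)/10 \ \le \ d_E(x_H,y_H)^2 \ \le \ \alpha N+\sqrt2\,p(H).$$
\end{thm}

\begin{proof}
The squared distance is the minimum of the energy $\int_0^1\|\gamma'\|^2$ over Lipschitz paths $\gamma$ from $x_H$ to $y_H$, and the minimizers are the geodesics of constant speed.

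Let $\mu=\sqrt2-1$. For $Z$ as in Lemma~\ref{l:cubic}(c), define a path $\gamma_Z$ as follows. The weight of $a_e$ falls linearly to zero during $[0,1]$ if $e\in Z$, and during $[0,\mu]$ otherwise. The weight of $b_v$ rises linearly from zero during $[\mu,1]$. This path lies in $\CSN$, and its energy is
$$|Z|+\frac{3N/2-|Z|}{\mu}+\frac{N}{1-\mu} \ = \ \alpha N+\sqrt2\,(N-|Z|).$$
This proves both upper bounds.

Now let $\gamma$ be any path. Let $\tau_e$ be the first time that $a_e$ has weight zero, and $\sigma_v$ the last time that $b_v$ does. By the Cauchy--Schwarz inequality in each coordinate, the energy is at least
\begin{equation}
\label{e:energy}
\sum_e\frac1{\tau_e}+\sum_v\frac1{1-\sigma_v} \ = \ \sum_vE_v\,, \qquad\text{where}\quad E_v \ := \ \frac12\sum_{e\ni v}\frac1{\tau_e}+\frac1{1-\sigma_v}\,.
\end{equation}
By Lemma~\ref{l:cubic}(a), some edge at $v$ has $\tau_e\le\sigma_v$. The other two have $\tau_e\le1$, so
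\begin{equation}
\label{e:vertex}
E_v \ \ge \ 1+\frac1{2\sigma_v}+\frac1{1-\sigma_v} \ \ge \ \alpha,
\end{equation}
the middle expression being minimized only at $\sigma_v=\mu$. Thus the energy is at least $\alpha N$. If equality holds, then every $\sigma_v=\mu$, and the three times $\tau_e$ at each vertex are $\mu,1,1$. The edges with $\tau_e=1$ then form a Hamiltonian cycle $Z$ by Lemma~\ref{l:cubic}(b), and equality in the estimate \eqref{e:energy} forces $\gamma=\gamma_Z$. This proves the first statement.

Suppose $H$ is not Hamiltonian. Call an edge \emph{late} if $\tau_e>2/3$. Call a vertex \emph{good} if $\sigma_v<2/3$ and it has exactly two late edges, and let $\beta$ be the number of the remaining \emph{bad} vertices. At a bad vertex, either $\sigma_v\ge2/3$ or two edges have $\tau_e\le2/3$. In both cases Eq.~\eqref{e:vertex} improves to $E_v\ge\alpha+1/4$.

By Lemma~\ref{l:cubic}(b) applied to $\gamma(2/3)$, the good vertices and the late edges between them form disjoint paths. Each path sends two late edges to bad vertices, so there are at most $3\beta/2$ paths. Adding the bad vertices as trivial paths gives $p(H)\le5\beta/2$. Hence the energy is at least $\alpha N+\beta/4\ge\alpha N+p(H)/10$.
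\end{proof}

\begin{cor}
\label{c:hard}
There is a constant $\varepsilon_0>0$ such that approximating $d_E$ within a factor $1+\varepsilon_0$ is \textup{NP}-hard, even between two trees with unit edge lengths.
\end{cor}

\begin{proof}
The reduction of Karpinski and Schmied \cite[proof of Theorem 2]{ks} gives a constant $c>0$ such that, for every $\varepsilon\in(0,c)$, it is NP-hard to distinguish cubic graphs with $p(H)\le\varepsilon N$ from those with $p(H)\ge cN$. The latter are not Hamiltonian once $cN>1$. Apply Theorem~\ref{t:hard} with $\varepsilon=c/20$.
\end{proof}

\begin{rem}
Hardness of exact computation needs only the NP-completeness of the Hamiltonian cycle problem for cubic graphs \cite{gjt}. Finding a centroid of two trees is hard as well, since the cycle $Z$ can be read from the midpoint of $\gamma_Z$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
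\section{Tubes and Networks}
\label{s:tubes}
\subsection{}

We now change coordinates, applying the combinatorics of graph associahedra \cite{cd} to the crossing graph.

\begin{defn}
A \emph{tube} is a nonempty split system that is connected in the crossing graph. A \emph{tubing} is a set of tubes in which any two are either nested or have a union that is not a tube. Let $\cN$ be the simplicial complex of tubings.
\end{defn}

Since the condition is on pairs, $\cN$ is flag. Define $\Psi:\Or(\cN)\to\SN$ by
$$\Psi(\lambda) \ := \ \sum_C\lambda_C\,\frac{\one_C}{\sqrt{|C|}}\,.$$
For a tube $C$, let $\partial C$ be the set of splits outside $C$ that cross a member of $C$. The \emph{tube coordinates} of a network $w$ are
\begin{equation}
\label{e:coords}
\lambda_C(w) \ := \ \sqrt{|C|}\,\Big(\min_{s\in C}w_s-\max_{s\in\partial C}w_s\Big)_+\,,
\end{equation}
where $u_+=\max(u,0)$ and an empty maximum is zero. Let $T(w)$ be the set of tubes with $\lambda_C(w)>0$.

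These coordinates have a direct meaning. Discard all splits of weight at most $t$, as one does to remove noise from a network. Then $\lambda_C(w)/\sqrt{|C|}$ is the length of the range of thresholds $t\ge0$ for which $C$ is a blob of what remains.

We make repeated use of one observation. If $C$ belongs to a tubing $T$, the maximal tubes of $T$ properly inside $C$ are disjoint with no crossings between them, so they do not cover $C$. Choose a split $r(C)\in C$ that they miss. The tubes of $T$ containing $r(C)$ are exactly those containing $C$, and in particular $r$ is injective on $T$.

The next lemma is a form of the standard fact that tubings span a simplicial fan \cite{cd,zel}.

\begin{lem}
\label{l:fan}
The map $\Psi$ is a homeomorphism with inverse $w\mapsto\lambda(w)$. The tubing $T(w)$ consists of at most $|\supp w|$ subsets of $\supp w$, and includes every blob of $\supp w$.
\end{lem}

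\begin{proof}
The members of $T(w)$ are the blobs of the nested systems $\{s:w_s>t\}$ for $t\ge0$, so they form a tubing. Integrating the indicator vectors of these systems over $t$ gives $\Psi(\lambda(w))=w$. The second statement follows from this description and the injectivity of $r$.

Conversely, let $\nu\in\Or(\cN)$ have support $T$, and let $w=\Psi(\nu)$. For $C\in T$, every split of $C$ has weight at least $\sum_{B\supseteq C}\nu_B/\sqrt{|B|}$. A tube of $T$ containing a split of $\partial C$ must properly contain $C$, so every split of $\partial C$ has weight at most $\sum_{B\supsetneq C}\nu_B/\sqrt{|B|}$. Hence $\lambda(w)\ge\nu$ in every coordinate. Both vectors are sent to $w$ by $\Psi$, so they are equal. The two maps are visibly continuous.
\end{proof}

\begin{defn}
The \emph{tube metric} $d(w,w')$ on $\SN$ is the distance between $\lambda(w)$ and $\lambda(w')$ in the orthant space $\Or(\cN)$.
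\end{defn}

\begin{exmp}
For $n=4$, there are three splits $a,b,c$, crossing in pairs. The network with weights $(3,1,0)$ has two nonzero tube coordinates, $\lambda_{\{a\}}=2$ and $\lambda_{\{a,b\}}=\sqrt2$. In the metric $d_E$, the space ${\rm CSN}_4$ is made of three quadrants, with total angle $3\pi/2$ at the origin. In the tube metric it is made of six, with total angle $3\pi$.
\end{exmp}

\subsection{}

The convex classes of networks can be described completely.

\begin{thm}
\label{t:convex}
The space $(\SN,d)$ is complete and \textup{CAT(0)}. For a class $K$, the subset $\Or(K)\subseteq\SN$ is convex for $d$ if and only if $K$ is local. In that case, the nearest point of $\Or(K)$ to a network $w$ is
\begin{equation}
\label{e:proj}
P_K(w) \ = \ \sum_{C\in T(w)\cap K}\lambda_C(w)\,\frac{\one_C}{\sqrt{|C|}}\,,
\end{equation}
and the map $P_K$ does not increase distances.
\end{thm}

\begin{proof}
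The first statement is Theorem~\ref{t:flag}(a). Let $K$ be local. By Lemma~\ref{l:fan}, $\supp w$ lies in $K$ if and only if every tube of $T(w)$ does. In tube coordinates, then, $\Or(K)$ is cut out by the equations $\lambda_C=0$ for $C\notin K$, and $P_K$ sets these coordinates to zero. So $P_K$ is a retraction onto $\Or(K)$ that does not increase the length of any path. It takes a geodesic with ends in $\Or(K)$ to a geodesic with the same ends, and uniqueness of geodesics gives convexity.

The points $\lambda(w)$ and $\lambda(P_Kw)$ share an orthant. Hence every $w'\in\Or(K)$ satisfies
$$d(w,w') \ \ge \ \|\lambda(w)-\lambda(w')\| \ \ge \ \|\lambda(w)-\lambda(P_Kw)\| \ = \ d(w,P_Kw),$$
and the second inequality is strict unless $w'=P_Kw$.

Conversely, suppose $\Or(K)$ is convex and the blobs of $S$ lie in $K$. These blobs form a tubing, so they span a flat orthant whose axes lie in $\Or(K)$. By convexity the whole orthant does, including the point $\one_S$.
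\end{proof}

We arrive at the main result.

\begin{thm}
\label{t:main}
The tube metric makes $\CSN$ a complete \textup{CAT(0)} space with its usual topology, on which permutations of the species act by isometries. Moreover:
\begin{enumerate}[\upshape(a)]
\item Tree space $\BHV$ is convex, and $d$ restricts to the metric of \textup{\cite{bhv}} on it.
\item Every subspace $\CSN^k$, every chamber, and every face of a chamber is convex.
\item The geodesic between two networks, and its length, can be computed in time polynomial in $n$. In $\SN$, the time is polynomial in $n$ and the number of splits in the two networks.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{p:fg} and the example preceding it, $\CSN$ and the subspaces in (a) and (b) come from local classes. They are closed and convex in $\SN$ by Theorem~\ref{t:convex}, and so are complete CAT(0) spaces. The topology is the usual one by Lemma~\ref{l:fan}, and permutations of $X$ preserve the crossing graph.

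The tubes of a tree are single splits, with $\lambda_{\{s\}}(w)=w_s$. A path of trees therefore has the same length for $d$ as in \cite{bhv}, and convexity gives (a).

For (c), compute $T(w)$ and $T(w')$ by finding connected components at each of the weights that occur. Setting all other tube coordinates to zero fixes $w$ and $w'$ and does not increase lengths. So the geodesic lies in the orthant space of the subcomplex of $\cN$ induced on $T(w)\cup T(w')$. This is a flag complex with at most $|\supp w|+|\supp w'|$ vertices, which is at most $2D$ for circular networks. Its edges can be listed in polynomial time, and Theorem~\ref{t:flag}(b) applies.
\end{proof}

\begin{rem}
Along a geodesic, tubes take over the role that splits play in tree space. In particular, a split shared by the two ends may vanish on the way if it lies in conflicting tubes. For $n=4$, the geodesic from $\one_{\{a,b\}}$ to $\one_{\{a,c\}}$ passes through the origin.
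\end{rem}

\subsection{}

The statistical tools of tree space now apply to networks. For a random network $W$ with finite second moment, a \emph{mean} is a network minimizing $w\mapsto{\mathbb E}\,d(w,W)^2$, and the minimum value is the \emph{variance}.

\begin{cor}
\label{c:mean}
The mean $\overline W$ exists and is unique, and $d(\overline W,\overline{W'})\le{\mathbb E}\,d(W,W')$ for any two such random networks. If the support of $W$ always lies in a local class, then so does the support of $\overline W$.

Given independent samples $W_1,W_2,\dots$ of $W$, let $M_1=W_1$, and let $M_i$ lie a fraction $1/i$ of the way along the geodesic from $M_{i-1}$ to $W_i$. Then ${\mathbb E}\,d(M_i,\overline W)^2\le{\rm Var}(W)/i$.
\end{cor}

\begin{proof}
Sturm \cite[Sections 4 and 6]{stu} proves these statements in every complete CAT(0) space, with closed convex sets in place of local classes. Apply Theorem~\ref{t:convex}.
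\end{proof}

Thus the mean of circular networks is circular, it respects any cyclic ordering that they share, and its level is at most the largest of theirs. For trees, it is the usual mean in $\BHV$. The projections of Eq.~\eqref{e:proj} are equally concrete.

\begin{cor}
Every network $w$ has a unique nearest tree, in which a split $s$ has weight $(w_s-\max\{w_{s'} : s' \text{ crosses } s\})_+$. It has a unique nearest circular network, obtained by deleting the tubes of $T(w)$ that are not circular. Neither map increases distances.
\end{cor}

\subsection{}

The use of tubes is forced, in the following sense. Any subdivision of the orthants of $\CSN$ into a simplicial fan, with a generator chosen on each ray, identifies $\CSN$ with a new orthant space.

\begin{prop}
\label{p:forced}
Suppose that every local class of circular systems is convex in the metric given by such a fan. Then the fan has a ray with support $C$ for every circular tube $C$. If it has just one for each and no other rays, then its cones correspond exactly to the tubings of circular tubes.
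\end{prop}

\begin{proof}
Segments within a cone of the fan are geodesics, so a convex $\Or(K)$ containing the rays of a cone contains the cone. The proper subsets of a circular tube $C$ form a local class. A cone of the fan whose interior has support $C$ must therefore have a ray with support $C$.

Suppose the rays correspond to the circular tubes. If $\{C,C'\}$ is not a tubing, consider the systems each of whose blobs lies in $C$ or in $C'$. This local class, which is circular by Proposition~\ref{p:fg}, contains $C$ and $C'$ but not the tube $C\cup C'$. So the two rays span no cone, and every cone is a tubing.

For a circular system $S$, the fan thus triangulates the simplex on $S$ by a subcomplex of the complex of tubings within $S$. The latter also triangulates this simplex, by Lemma~\ref{l:fan}. By induction on $|S|$, the two have the same boundary. Their sums of top simplices then differ, modulo $2$, by a top-dimensional cycle in a ball, which must be zero. Finally, the union of a tubing of circular tubes is circular by Proposition~\ref{p:fg}, so every such tubing arises.
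\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Distortion}
\label{s:distortion}
\subsection{}

A useful metric should stay close to the weights that were measured.

\begin{defn}
The \emph{distortion} of a metric $\rho$ on a subset of $\CSN$ is the least $\kappa\in[1,\infty]$ for which some constant multiple of $\rho$ lies between $d_E$ and $\kappa\,d_E$.
\end{defn}

The distortion of the tube metric is controlled by the level alone, regardless of the number of species.

\begin{thm}
\label{t:upper}
On $\CSN^k$, we have $\ d_E/\sqrt k\ \le\ d\ \le\ \sqrt{8k}\ d_E$. So the tube metric has distortion less than $3k$ on $\CSN^k$, and less than $3n^2/2$ on $\CSN$.
\end{thm}

\begin{proof}
Let $T$ be a tubing whose tubes have at most $k$ splits. For $\nu\in\R^T$, let $u=\sum\nu_C\one_C/\sqrt{|C|}$. The tubes containing a given split form a chain, of length at most $k$, so the Cauchy--Schwarz inequality gives
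\begin{equation}
\label{e:up}
\|u\|^2 \ \le \ k\sum_s\sum_{C\ni s}\frac{\nu_C^2}{|C|} \ = \ k\,\|\nu\|^2.
\end{equation}
Let $C^+$ be the smallest tube of $T$ properly containing $C$. Then $\nu_C=\sqrt{|C|}\,(u_{r(C)}-u_{r(C^+)})$, where the second term is omitted if $C$ is maximal. The tubes $C$ with $C^+=B$ are disjoint subsets of $B$, and $r$ is injective, so
\begin{equation}
\label{e:down}
\|\nu\|^2 \ \le \ 2\sum_C|C|\,u_{r(C)}^2+2\sum_B|B|\,u_{r(B)}^2 \ \le \ 4k\,\|u\|^2.
\end{equation}

Let $w,w'\in\CSN^k$. Their geodesic for $d$ stays in $\CSN^k$, and by Eq.~\eqref{e:up} its Euclidean length is at most $\sqrt k\,d(w,w')$. This is the first inequality. The path through $w\wedge w'$ also stays in $\CSN^k$, and has Euclidean length at most $\sqrt2\,d_E(w,w')$. It breaks into finitely many segments, each in the cone of one tubing, and Eq.~\eqref{e:down} gives the second inequality.
\end{proof}

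\subsection{}

Some polynomial distortion is unavoidable, whichever CAT(0) metric is chosen.

\begin{thm}
\label{t:sqrt}
Every \textup{CAT(0)} metric on $\CSN$ has distortion at least $\sqrt{(n-2)/2}$.
\end{thm}

\begin{proof}
Let $\rho$ be CAT(0), with $d_E\le\rho\le\kappa\,d_E$. Put $h=n-1$, and consider the $h$ splits with sides $\{1,2\},\{2,3\},\dots,\{h,1\}$. Every proper subset of them is circular, but the whole set is not, as it leaves no place for species $n$. The circular networks on these splits therefore form the boundary $Q$ of the orthant $[0,\infty)^h$, and forgetting all other weights is a retraction $\CSN\to Q$.

Give $Q$ the distance of $\R^h$. By Eq.~\eqref{e:sqrt2}, its inclusion into $(\CSN,\rho)$ is $\sqrt2\kappa$-Lipschitz, and the retraction is $1$-Lipschitz. Lang and Schroeder \cite{ls} showed that a Lipschitz map from a subset of $\R^h$ to a complete CAT(0) space extends to $\R^h$ with the same constant. Composing, we obtain a $\sqrt2\kappa$-Lipschitz retraction $f:\R^h\to Q$.

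The map $f$ vanishes at some point $x$ of the standard simplex, for otherwise $f/\sum_if_i$ would retract the simplex onto its boundary. Since $f$ fixes $Q$, the least coordinate $\epsilon$ of $x$ is positive. Set this coordinate to zero to get $x'\in Q$. Then
$$\sqrt{h-1}\ \epsilon \ \le \ \|x'\| \ = \ \|f(x')-f(x)\| \ \le \ \sqrt2\,\kappa\,\epsilon\,,$$
as desired.
\end{proof}

\subsection{}

One expects the average of trees to be a tree, and more generally, the average of networks to have no higher level than the networks themselves. Under this requirement, Theorem~\ref{t:upper} is sharp.

\begin{thm}
\label{t:optimal}
Let $n<k<D$, and let $\rho$ be a \textup{CAT(0)} metric on $\CSN^k$ in which $\CSN^j$ is convex for all $j<k$. Then the distortion $\kappa$ of $\rho$ satisfies
$$\kappa^{\,k+n} \ \ge \ (k-n)!\,.$$
\end{thm}

The proof occupies the next section. We first record its consequence.

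\begin{cor}
\label{c:optimal}
Among \textup{CAT(0)} metrics on $\CSN$ in which every $\CSN^k$ is convex, the least distortion lies between $(1-o(1))\,n^2/(2e)$ and $3n^2/2$. For $n\ln n\le k<D$, the corresponding least distortion on $\CSN^k$ is of order $k$. In both cases, the tube metric is optimal up to an absolute constant factor.
\end{cor}

\begin{proof}
The upper bounds come from Theorems~\ref{t:main} and~\ref{t:upper}. With $\ell=k-n$, Theorem~\ref{t:optimal} and the inequality $\ell!\ge(\ell/e)^\ell$ give
$$\kappa \ \ge \ (\ell/e)^{1-2n/(k+n)} \ \ge \ (\ell/e)\,k^{-2n/k}.$$
For the first statement, restrict the metric to $\CSN^{D-1}$; then $\ell\sim n^2/2$ and $k^{-2n/k}\to1$. For the second, we may assume $n\ge8$, and then $\ell\ge k/2$ and $k^{-2n/k}\ge e^{-4}$.
\end{proof}

\begin{rem}
Without the convexity requirement, we know only that the least distortion of a CAT(0) metric on $\CSN$ has order between $\sqrt n$ and $n^2$. What is the true exponent?
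\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Optimality}
\label{s:proof}
\subsection{}

We prove Theorem~\ref{t:optimal} by comparing volumes. Near a suitable network, successive nearest-point projections remove $\ell=k-n$ given splits one at a time. Each of the $\ell!$ orders of removal turns out to need a full orthant's worth of volume, while the Euclidean metric supplies only one orthant for all of them.

We may assume that $\kappa$ is finite and $d_E\le\rho\le\kappa\,d_E$. For $0\le j\le\ell$, let $Y_j=\CSN^{n+j}$ with the metric $\rho$. Each $Y_j$ is CAT(0). By Eq.~\eqref{e:sqrt2}, it has its usual topology and its closed balls are compact.

Let $F$ consist of the $n$ splits with sides $\{1,2\},\{2,3\},\dots,\{n,1\}$, and let $p=\one_F$. This system lies in exactly one chamber. Let $R$ be the set of the other $D-n$ splits of that chamber, and note that $|R|>\ell$. For $J\subseteq R$, let $U_J$ be the open cell of networks with support $F\cup J$. The union $U$ of these cells is the open subset of $\CSN$ where all splits of $F$ have positive weight, so it contains every $x$ with $\rho(p,x)<1$. Since $F$ is a tube and every split of $R$ crosses a member of $F$, the networks in $U_J$ have level $n+|J|$. Therefore
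\begin{equation}
\label{e:skeleton}
Y_j\cap U \ = \ \bigcup_{|J|\le j}U_J\,.
\end{equation}

We begin by prolonging geodesics, adapting the usual argument for manifolds \cite[II.5.12]{bh}.

\begin{lem}
\label{l:extend}
Let $0\le j\le\ell$, let $z\in Y_j$, and suppose $\rho(p,z)+t<1$. Every nonconstant geodesic in $Y_j$ that starts at $z$ and has length less than $t$ can be prolonged in $Y_j$ to length $t$.
\end{lem}

\begin{proof}
By completeness and Zorn's lemma, there is a maximal prolongation $[z,q]$ of length at most $t$, and $q$ lies in $U$. Suppose its length is less than $t$. Then no geodesic from $z$ to another point of $Y_j$ passes through $q$, so $Y_j\setminus\{q\}$ contracts to $z$ along geodesics. As $Y_j$ is also contractible, the local homology of $Y_j$ at $q$ vanishes.

On the other hand, $q\in U_J$ for some $J$ with $|J|\le j$. Since $|R|>j$, we may choose $J\subset J'\subseteq R$ with $|J'|=j+1$. The cells $U_I$ with $I\subsetneq J'$ form the product of $(0,\infty)^F$ with the boundary of the orthant $[0,\infty)^{J'}$. This is a subpolyhedron of $Y_j\cap U$ that contains $q$ and is homeomorphic to $\R^{n+j}$. By Eq.~\eqref{e:skeleton}, $Y_j$ has no cells of higher dimension near $q$. So the local fundamental class of this subpolyhedron is nonzero in $H_{n+j}(Y_j,Y_j\setminus\{q\})$, a contradiction.
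\end{proof}

\subsection{}

For $1\le j\le\ell$, let $\pi_j:Y_j\to Y_{j-1}$ be the nearest-point projection, and let $t_j(x)=\rho(x,\pi_jx)$. We use the following facts \cite[II.2.4]{bh}. The map $\pi_j$ does not increase distances. If $q=\pi_jx\ne x$, then $[q,x]$ makes an angle of at least $\pi/2$ with every geodesic $[q,c]$ in $Y_{j-1}$. By the CAT(0) law of cosines, this angle condition implies
\begin{equation}
\label{e:obtuse}
\rho(x,c)^2 \ \ge \ \rho(x,q)^2+\rho(q,c)^2 \qquad\text{for all } c\in Y_{j-1},
\end{equation}
and so it characterizes $\pi_jx$. The next three lemmas show that $(\pi_j,t_j)$ behaves like a pair of orthogonal coordinates.

\begin{lem}
\label{l:short}
For $x,y\in Y_j$, we have $\ \rho(\pi_jx,\pi_jy)^2+\big(t_j(x)-t_j(y)\big)^2\le\rho(x,y)^2$.
\end{lem}

\begin{proof}
Let $x'=\pi_jx$ and $y'=\pi_jy$. Reshetnyak's inequality for four points of a CAT(0) space \cite[Section 2]{stu} states that
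$$\rho(x,y')^2+\rho(x',y)^2 \ \le \ \rho(x,y)^2+\rho(x',y')^2+2\,\rho(x,x')\,\rho(y,y').$$
By Eq.~\eqref{e:obtuse}, the left side is at least $t_j(x)^2+t_j(y)^2+2\rho(x',y')^2$. Rearranging gives the lemma.
\end{proof}

\begin{lem}
\label{l:onto}
Let $I\subset J\subseteq R$ with $|I|=j-1$ and $|J|=j$. If $q\in U_I$ and $t>0$ satisfy $\rho(p,q)+t<1$, then some $x\in U_J$ has $\pi_jx=q$ and $t_j(x)=t$.
\end{lem}

\begin{proof}
Choose points $z_i\in U_J$ tending to $q$. Their projections $q_i=\pi_jz_i$ also tend to $q$, and $q_i\ne z_i$. For large $i$, Lemma~\ref{l:extend} prolongs $[q_i,z_i]$ to a geodesic $[q_i,x_i]$ of length $t$ in $Y_j\cap U$. Prolonging does not change angles at $q_i$, so every point of this geodesic projects to $q_i$. In particular, the geodesic meets $Y_{j-1}$ only at $q_i$.

By Eq.~\eqref{e:skeleton}, the cell $U_J$ is a connected component of $(Y_j\cap U)\setminus Y_{j-1}$, and so $x_i\in U_J$. A subsequence of the $x_i$ converges to a point $x$ with $\pi_jx=q$ and $t_j(x)=t$. This point lies in $U$ and in the closure of $U_J$, but not in $Y_{j-1}$. Hence $x\in U_J$.
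\end{proof}

\begin{lem}
\label{l:pyth}
As $x\to p$ in $Y_j$, we have $\ \rho(p,x)^2=\rho(p,\pi_jx)^2+t_j(x)^2+o\big(\rho(p,x)^2\big)$.
\end{lem}

\begin{proof}
Let $\Omega$ be the compact sphere of radius $1/2$ about $p$ in $Y_j$. For $u\in\Omega$, let $\gamma_u$ be the geodesic of unit speed from $p$ to $u$. For $0<r\le1/2$, consider the continuous function
$$(u,v,b) \ \longmapsto \ \rho\big(\gamma_u(r),\gamma_v(br)\big)^2/r^2$$
on $\Omega\times\Omega\times[0,1]$. As $r$ decreases to zero, it decreases to $1+b^2-2b\cos\angle_p(u,v)$, which is also continuous \cite[II.3.1 and II.3.3]{bh}. By Dini's theorem, the convergence is uniform.

Let $r=\rho(p,x)$ be small and positive. If $\pi_jx=p$, there is nothing to prove. Otherwise, use Lemma~\ref{l:extend} to prolong $[p,x]$ to some $\gamma_u$ in $Y_j$, and $[p,\pi_jx]$ to some $\gamma_v$ in $Y_{j-1}$. Then $\pi_jx=\gamma_v(b_0r)$ for some $b_0\in[0,1]$, and uniformly in $u$, $v$ and $b$,
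$$\rho\big(x,\gamma_v(br)\big)^2/r^2 \ = \ g(b)+o(1), \qquad\text{where}\quad g(b)=1+b^2-2b\cos\angle_p(u,v).$$
Since $\gamma_v$ lies in $Y_{j-1}$, the left side is least at $b=b_0$. The function $g$ is least on $[0,1]$ at $c=(\cos\angle_p(u,v))_+$, with $g(c)=1-c^2$ and $g(b)-g(c)\ge(b-c)^2$. It follows that $b_0=c+o(1)$ and $t_j(x)^2/r^2=1-c^2+o(1)$. Thus $b_0^2+t_j(x)^2/r^2=1+o(1)$, as required.
\end{proof}

\subsection{}

We can now count volume.

\begin{proof}[Proof of Theorem~\ref{t:optimal}]
Fix $J\subset R$ with $|J|=\ell$, so that $U_J$ is an open orthant in $\R^k$. For small $r>0$, let $B=\{x\in U_J:\rho(p,x)\le r\}$. This set lies in the Euclidean ball of radius $r$ about $p$, and the $\ell$ coordinates indexed by $J$ are positive on $B$ and zero at $p$. If $\omega$ is the volume of the unit ball of $\R^k$, then
\begin{equation}
\label{e:volume}
\vol B \ \le \ 2^{-\ell}\omega\,r^k.
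\end{equation}

For $x\in B$, put $x_\ell=x$ and $x_{j-1}=\pi_jx_j$. All these points are within $r$ of $p$, so $x_0\in U_\emptyset$. Define
$$\Phi(x) \ := \ \big(x_0-p,\ t_1(x_1),\ \dots,\ t_\ell(x_\ell)\big) \ \in \ \R^F\times\R^\ell \ = \ \R^k.$$
Apply Lemma~\ref{l:short} at each step, and recall that $\rho$ dominates the Euclidean distance, which equals $d_E$ on $U_J$. This gives
$$\|\Phi(x)-\Phi(y)\| \ \le \ \rho(x,y) \ \le \ \kappa\,\|x-y\|.$$

There are $\ell!$ chains $\cJ=(\emptyset=J_0\subset J_1\subset\dots\subset J_\ell=J)$ with $|J_j|=j$. For each, let $B_\cJ$ be the set of $x\in B$ with $x_j\in U_{J_j}$ for all $j$. These are disjoint Borel subsets of $B$. Fix $0<\theta<1$.

\begin{claim}
If $r$ is small enough, then every $\Phi(B_\cJ)$ contains the set
$$E \ = \ \big\{(z,t)\in\R^F\times(0,\infty)^\ell \ : \ \kappa^2\|z\|^2+\|t\|^2\le\theta^2r^2\big\}.$$
\end{claim}

Indeed, given $(z,t)\in E$, let $x_0=p+z$. This point lies in $U_\emptyset$, and $\rho(p,x_0)\le\kappa\|z\|$. If $(\ell+1)r<1$, Lemma~\ref{l:onto} successively produces points $x_j\in U_{J_j}$ with $\pi_jx_j=x_{j-1}$ and with $t_j(x_j)$ equal to the $j$-th entry of $t$. All of them are within $(\ell+1)r$ of $p$. Applying Lemma~\ref{l:pyth} to each, we find
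$$\rho(p,x_\ell)^2 \ = \ \rho(p,x_0)^2+\|t\|^2+o(r^2) \ \le \ \theta^2r^2+o(r^2),$$
uniformly over $E$. For small $r$, then, $x_\ell\in B_\cJ$ and $\Phi(x_\ell)=(z,t)$, proving the claim.

A $\kappa$-Lipschitz map between subsets of $\R^k$ multiplies volume by at most $\kappa^k$. By the claim and Eq.~\eqref{e:volume},
$$\ell!\cdot\kappa^{-n}\,2^{-\ell}\omega\,(\theta r)^k \ = \ \ell!\,\vol E \ \le \ \kappa^k\sum_\cJ\vol B_\cJ \ \le \ \kappa^k\,2^{-\ell}\omega\,r^k.$$
Letting $\theta\to1$ gives $\kappa^{k+n}\ge\ell!$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}
\baselineskip=13pt

\bibitem{bd} H.-J.\ Bandelt and A.\ Dress. A canonical decomposition theory for metrics on a finite set, \emph{Adv.\ Math.} {\bf 92} (1992), 47--105.

\bibitem{ber} V.\ Berestovskii. Borsuk's problem on metrization of a polyhedron, \emph{Soviet Math.\ Dokl.} {\bf 27} (1983), 56--59.

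\bibitem{bhv} L.\ Billera, S.\ Holmes, and K.\ Vogtmann. Geometry of the space of phylogenetic trees, \emph{Adv.\ in Appl.\ Math.} {\bf 27} (2001), 733--767.

\bibitem{bh} M.\ Bridson and A.\ Haefliger. \emph{Metric Spaces of Non-Positive Curvature}, Springer, 1999.

\bibitem{bm} D.\ Bryant and V.\ Moulton. Neighbor-Net: an agglomerative method for the construction of phylogenetic networks, \emph{Mol.\ Biol.\ Evol.} {\bf 21} (2004), 255--265.

\bibitem{cd} M.\ Carr and S.\ Devadoss. Coxeter complexes and graph-associahedra, \emph{Topology Appl.} {\bf 153} (2006), 2155--2168.

\bibitem{djs} M.\ Davis, T.\ Januszkiewicz, and R.\ Scott. Nonpositive curvature of blow-ups, \emph{Selecta Math.} {\bf 4} (1998), 491--547.

\bibitem{dp} S.\ Devadoss and S.\ Petti. A space of phylogenetic networks, \emph{SIAM J.\ Appl.\ Algebra Geom.} {\bf 1} (2017), 683--705; arXiv:1607.06978.

\bibitem{fg} D.\ Fulkerson and O.\ Gross. Incidence matrices and interval graphs, \emph{Pacific J.\ Math.} {\bf 15} (1965), 835--855.

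\bibitem{gjt} M.\ Garey, D.\ Johnson, and R.\ Tarjan. The planar Hamiltonian circuit problem is NP-complete, \emph{SIAM J.\ Comput.} {\bf 5} (1976), 704--714.

\bibitem{gd} A.\ Gavryushkin and A.\ Drummond. The space of ultrametric phylogenetic trees, \emph{J.\ Theoret.\ Biol.} {\bf 403} (2016), 197--208.

\bibitem{gro} M.\ Gromov. Hyperbolic groups, in \emph{Essays in Group Theory}, Springer, 1987, 75--263.

\bibitem{hmoss} K.\ Huber, V.\ Moulton, M.\ Owen, A.\ Spillner, and K.\ St.~John. The space of equidistant phylogenetic cactuses, \emph{Ann.\ Comb.} {\bf 28} (2024), 1--32.

\bibitem{hrs} D.\ Huson, R.\ Rupp, and C.\ Scornavacca. \emph{Phylogenetic Networks}, Cambridge University Press, 2010.

\bibitem{ks} M.\ Karpinski and R.\ Schmied. Approximation hardness of graphic TSP on cubic graphs, \emph{RAIRO Oper.\ Res.} {\bf 49} (2015), 651--668; numbering as in arXiv:1304.6800.

\bibitem{ls} U.\ Lang and V.\ Schroeder. Kirszbraun's theorem and metric spaces of bounded curvature, \emph{Geom.\ Funct.\ Anal.} {\bf 7} (1997), 535--560.

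\bibitem{mop} E.\ Miller, M.\ Owen, and J.\ S.\ Provan. Polyhedral computational geometry for averaging metric phylogenetic trees, \emph{Adv.\ in Appl.\ Math.} {\bf 68} (2015), 51--91.

\bibitem{ms} V.\ Moulton and A.\ Spillner. Spaces of ranked tree-child networks, \emph{J.\ Math.\ Biol.} {\bf 91} (2025), article 32.

\bibitem{op} M.\ Owen and J.\ S.\ Provan. A fast algorithm for computing geodesic distances in tree space, \emph{IEEE/ACM Trans.\ Comput.\ Biol.\ Bioinform.} {\bf 8} (2011), 2--13.

\bibitem{stu} K.-T.\ Sturm. Probability measures on metric spaces of nonpositive curvature, \emph{Contemp.\ Math.} {\bf 338} (2003), 357--390.

\bibitem{zel} A.\ Zelevinsky. Nested complexes and their polyhedral realizations, \emph{Pure Appl.\ Math.\ Q.} {\bf 2} (2006), 655--671.

\end{thebibliography}

\end{document}
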